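\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=1.08in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Norm}[1]{\lVert#1\rVert}
\newcommand{\otheta}{\overline\theta}

\title[A short proof of gap loss for SQG]
{A short proof of instantaneous gap loss of Sobolev regularity for the SQG equation}
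\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $1<s<2$ and $T>0$. Chen, Miao and Xie recently found arbitrarily small
data in $H^s(\R^2)$ for which the inviscid surface quasi-geostrophic equation
has a unique classical solution on $[0,T]$, and this solution satisfies
\[
\theta(t)\notin H^\sigma(\R^2)\quad\text{whenever }0<t\le T
\text{ and }\sigma>\sigma_*(s):=\frac{s(3-s)}{1+2s-s^2}.
\]
We give a short, self-contained proof of their theorem. Long-time existence
comes from one $L^p$ energy estimate with the generators of dilations and
rotations, and uniqueness comes from the basic $L^2$ stability inequality.
The solution we obtain belongs to $C([0,T];H^{\sigma_*(s)})$.
\end{abstract}

\maketitle

\noindent{\bf MSC(2020):} 35Q35, 35R25

\noindent{\bf Keywords:} SQG equation, loss of regularity, norm inflation,
commuting vector fields

\section{Introduction}

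\subsection{Background}

This paper concerns the inviscid surface quasi-geostrophic (SQG) equation
\begin{equation}\label{eq:SQG}
\partial_t\theta+u[\theta]\cdot\nabla\theta=0,\qquad
u[\theta]=\nabla^\perp\Lambda^{-1}\theta,\qquad \theta(\cdot,0)=\theta_0,
\end{equation}
on $\R^2$. Here $\nabla^\perp=(-\partial_2,\partial_1)$ and
$\Lambda=(-\Delta)^{1/2}$, so that
\begin{equation}\label{eq:kernel}
\Lambda^{-1}h(x)=\frac1{2\pi}\int_{\R^2}\frac{h(y)}{|x-y|}\dd y.
\end{equation}
The $H^s$ norm of $\theta$ controls the Lipschitz norm of the velocity exactly
when $s>2$. The known results fall accordingly into three groups.

\medskip
\textbf{Subcritical regime.}
For $s>2$ the equation is locally well posed in $H^s$, a theory that goes back
to Constantin, Majda and Tabak \cite{CMT}. Wu \cite{Wu} treated H\"older spaces.
No general global existence theorem is known for smooth data.

\medskip
\textbf{Critical regime.}
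Strong ill-posedness in $H^2$ is due to C\'ordoba and Mart\'inez-Zoroa
\cite{CM} on the plane and to Jeong and Kim \cite{JK} on the torus.

\medskip
\textbf{Supercritical regime.}
For $\frac32<s<2$, norm inflation and nonexistence were obtained in \cite{CM},
and C\'ordoba, Mart\'inez-Zoroa and O\.za\'nski \cite{CMOcont} built unique
solutions whose Sobolev exponent decreases continuously in time. For the
two-dimensional Euler equation, the same three authors \cite{CMOgap} had shown
that the exponent can drop by a fixed amount at once.

Chen, Miao and Xie \cite{CMX} proved such a gap loss for SQG in the whole range
$1<s<2$. The main difficulty, absent for Euler, is to keep the smooth building
blocks alive up to a prescribed time. They overcome it by passing to
coordinates that move with a background shear and estimating the conjugated
velocity operator through singular integral commutators. Their proof is the
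only one we know of, and it suggests the following question.

\begin{question}
Can the gap loss for SQG be obtained from plain energy estimates in the original
coordinates?
\end{question}

We show that it can, with no loss in the exponents.

\subsection{Main results}

Throughout, $1<s<2$ and
\[
\sigma_*=\sigma_*(s):=\frac{s(3-s)}{1+2s-s^2}\in(1,s).
\]
A \emph{smooth solution} on $[0,T]$ is a solution with datum in
$C_c^\infty(\R^2)$ that lies in $C^1([0,T];H^k)$ for every $k$. The building
blocks are provided by the following norm inflation theorem.

\begin{theorem}\label{thm:inflation}
Let $0<\tau<T$, $\eps>0$, $M>0$ and $\sigma>\sigma_*$. Then \eqref{eq:SQG} has a
smooth solution $\vartheta$ on $[0,T]$ such that
\[
\Norm{\vartheta(0)}_{H^s}\le\eps,\qquad
\sup_{0\le t\le T}\Norm{\vartheta(t)}_{H^{\sigma_*}}\le\eps,\qquad
\inf_{\tau\le t\le T}\Norm{\vartheta(t)}_{H^\sigma}\ge M.
\]
\end{theorem}

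We use the same uniqueness class as \cite{CMX}.

\begin{definition}[Classical solution]\label{def:classical}
A \emph{classical solution} on $[0,T]$ is a continuous function
$\theta:\R^2\times[0,T]\to\R$ that belongs to $L^\infty([0,T];H^{1+\gamma})$ for
some $\gamma>0$, has first partial derivatives in $x$ and $t$ everywhere, and
satisfies \eqref{eq:SQG} at every point.
\end{definition}

\begin{theorem}[Instantaneous gap loss]\label{thm:main}
Let $1<s<2$, $T>0$ and $\eps>0$. There is $\theta_0\in H^s(\R^2)$ with
$\Norm{\theta_0}_{H^s}\le\eps$ for which \eqref{eq:SQG} has exactly one classical
solution $\theta$ on $[0,T]$. It belongs to $C([0,T];H^{\sigma_*})$, and
\[
\theta(t)\notin H^\sigma(\R^2)\qquad\text{for all }t\in(0,T]
\text{ and all }\sigma>\sigma_*.
\]
In particular, $\theta\in L^\infty([0,T];H^{1+\gamma})$ whenever
$1<1+\gamma<\sigma_*$.
\end{theorem}

\begin{remark}
Apart from the assertions in the endpoint space $H^{\sigma_*}$, these are
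Theorems~1.1 and~1.3 of \cite{CMX}. Our contribution is the proof, which quotes
no result of \cite{CMX}. It dispenses with the adapted coordinates, the
commutator estimates for singular integrals, the H\"older theory, the WKB lemma
and the shell formulas used there, and with the DiPerna--Lions theory in the
uniqueness argument.
\end{remark}

\begin{remark}\label{rem:credit}
Several ingredients are borrowed. Shearing an angular oscillation by a radial
vortex goes back to \cite{CM}. The two-parameter form of the datum, the
exponential decoupling by $N$-fold symmetry and the gluing of distant translates
come from \cite{CMOgap}, and were carried over to the present problem in
\cite{CMX}. From \cite{CMX} we also take the balance of parameters, the kernel
expansion in Lemma~\ref{lem:decay}, and the first paragraph of the proof of
Lemma~\ref{lem:L2}. Lower bounds by duality and interpolation are used in
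\cite{CMOgap,GL}. Commuting an equation with the generators of its symmetries is
Klainerman's vector field method \cite{Kl}. Finally, making each new piece
negligible relative to the earlier ones is used for uniqueness in
\cite{CMOcont}, and for preserving large norms through $L^2$ closeness by Cozzi,
Harrison and Radke \cite{CHR}.
\end{remark}

\subsection{Ideas of the proof}

We work at unit spatial scale on a long time interval $[0,L]$, starting from
$f(r)+N^{-s}g(r)\cos(N\varphi)$, and rescale only at the end. Two observations
shorten the argument.

\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item Up to time $L$, the oscillation has angular frequency $N$ and radial
frequency at most of order $NL$. We therefore measure it with the
time-independent vector fields
\[
X=\frac1{NL}\,r\partial_r,\qquad Y=\frac1N\,\partial_\varphi .
\]
They generate symmetries of \eqref{eq:SQG}, so they commute \emph{exactly} with
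the polar components of $u[\,\cdot\,]$. Their only nonzero commutator with the
shear $\Omega(r)\partial_\varphi$ is $L^{-1}r\Omega'\,Y$, which costs a bounded
factor on $[0,L]$.

\item The blocks are small in $L^2$. Each can thus be chosen so small, relative
to the Lipschitz norm of the solution built from the earlier ones, that the
finite gluings converge in $L^2$ to \emph{every} classical solution with the
limiting datum. This is uniqueness.
\end{enumerate}

The proof has four steps.

\smallskip
\noindent\textbf{Step 1. The approximate solution.}
We freeze the vortex $f$ and let the oscillation $w$ evolve under $u[f]+u[w]$.
By (i), an $L^p$ estimate with two vector fields closes when
$N^{1-s}L^2(NL)^{2/p}$ is small. Since $p$ is arbitrary, $L$ can be almost as
large as $N^{(s-1)/2}$.

\smallskip
\noindent\textbf{Step 2. Growth.}
Testing $w$ against the linearly sheared profile gives
$\Norm{w(t)}_{\dot H^q}\gtrsim N^{-s}(Nt)^q$.

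\smallskip
\noindent\textbf{Step 3. The exact solution.}
Because $w$ keeps its self-interaction, $f+w$ solves \eqref{eq:SQG} up to an
error $O(2^{-N})$. A crude stability lemma, which loses a factor $e^{CL}$, then
yields an exact solution nearby. Rescaling gives Theorem~\ref{thm:inflation}.

\smallskip
\noindent\textbf{Step 4. Gluing.}
The same stability lemma lets us add distant blocks one at a time, with sizes
chosen as in (ii).

\subsection{Notation}

We use polar coordinates $(r,\varphi)$ with frame $e_r,e_\varphi$, and put
$u_r[h]=u[h]\cdot e_r$ and $u_\varphi[h]=u[h]\cdot e_\varphi$. Norms are over
$\R^2$ unless a domain is shown. We write $\Norm h_p=\Norm h_{L^p}$,
$\Norm h_{H^q}=\Norm{(1-\Delta)^{q/2}h}_2$,
$\Norm h_{\dot H^q}=\Norm{\Lambda^qh}_2$, $H^\infty=\bigcap_kH^k$, and
\[
\cL[h]:=\Norm{\nabla h}_\infty+\Norm{\nabla u[h]}_\infty .
\]
The positive constants $C$ and $c$ may change from line to line, but never
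depend on $N$ or $t$.

\subsection{Organization}

Section~\ref{sec:prelim} contains the stability lemmas and two facts about the
velocity. Steps~1 and~2 are carried out in Section~\ref{sec:approx}, Step~3 in
Section~\ref{sec:inflation}, and Step~4 in Section~\ref{sec:gluing}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic properties}

The operator $u[\,\cdot\,]$ preserves $H^q$ norms, and it is bounded on
$W^{k,p}$ for $1<p<\infty$ \cite{Stein}. In particular
$\cL[h]\le C\Norm h_{H^3}$. Besides Sobolev embedding and interpolation, we use
two classical inequalities. If $2<p<\infty$ and $D$ is $\R^2$ or a bounded
annulus, then \cite{Nirenberg}
\begin{equation}\label{eq:GN}
\Norm h_{L^\infty(D)}\le C_{p,D}\Norm h_{L^p(D)}^{1-2/p}\Norm h_{W^{1,p}(D)}^{2/p}.
\end{equation}
For multi-indices $|\nu|\le k$ we have \cite[Lemma~3.4]{MB}
\begin{equation}\label{eq:Moser}
\Norm{[\partial^\nu,v\cdot\nabla]h}_2\le
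C_k\bigl(\Norm{\nabla v}_\infty\Norm h_{H^k}+\Norm v_{H^k}\Norm{\nabla h}_\infty\bigr).
\end{equation}
We recall the standard local theory, allowing a fixed drift. The case $b=0$ is
SQG.

\begin{lemma}[Local theory]\label{lem:local}
Let $b\in H^\infty$ be a divergence-free vector field and let $h_0\in H^\infty$.
The problem
\[
\partial_th+(b+u[h])\cdot\nabla h=0,\qquad h(0)=h_0,
\]
has a unique maximal solution $h\in C^1([0,T_{\max});H^\infty)$. For integers
$k\ge3$,
\begin{equation}\label{eq:Hk}
\Norm{h(t)}_{H^k}\le C_k\Norm{h_0}_{H^k}
\exp\Bigl(C_k\int_0^t\bigl(\Norm b_{H^k}+\cL[h]\bigr)\dd t'\Bigr).
\end{equation}
If $T_{\max}<\infty$, then $\cL[h]$ is unbounded on $[0,T_{\max})$.
\end{lemma}

\begin{proof}
This is the usual energy method \cite[Chapter~3]{MB}. Estimate \eqref{eq:Hk}
follows from \eqref{eq:Moser} with $v=b+u[h]$. It also holds for the solutions of
the ODEs $\partial_th_n+P_n((b+u[h_n])\cdot\nabla h_n)=0$, $h_n(0)=P_nh_0$, where
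$P_n$ is the projection onto frequencies $|\xi|\le n$. Hence $(h_n)$ is bounded
in every $H^k$ on an interval whose length depends only on $b$ and
$\Norm{h_0}_{H^3}$. The $L^2$ energy estimate for differences gives uniqueness
and shows that $(h_n)$ converges in $L^2$, and so in every $H^k$ by
interpolation. The last assertion follows from \eqref{eq:Hk} with $k=3$.
\end{proof}

Such a solution is transported by a bounded, measure-preserving flow. Its $L^p$
norms are therefore conserved, and if $h_0$ has compact support, then $h(t)$ is
supported in a fixed ball on each compact time interval.

\subsection{Stability estimates}

In the next two lemmas, $\otheta\in C^1([0,T];H^\infty)$ is arbitrary and
\[
F:=\partial_t\otheta+u[\otheta]\cdot\nabla\otheta
\]
is its residual.

\begin{lemma}[$L^2$ stability]\label{lem:L2}
If $\Norm{\nabla\otheta}_\infty\le Q$ on $[0,T]$, then every classical solution
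$\theta$ on $[0,T]$ satisfies
\[
\Norm{\theta(t)-\otheta(t)}_2\le
e^{Qt}\Bigl(\Norm{\theta(0)-\otheta(0)}_2+\int_0^t\Norm F_2\dd t'\Bigr),
\qquad0\le t\le T.
\]
\end{lemma}

\begin{proof}
For almost every $t$, the function $\theta(t)$ is continuous and in $H^1$, so
its pointwise and weak gradients agree almost everywhere. Since
$H^{1+\gamma}\subset L^\infty$, the velocity is bounded, and the equation gives
$\partial_t\theta\in L^\infty([0,T];L^2)$. Thus, for almost every $x$, the
function $\theta(x,\cdot)$ is differentiable everywhere with integrable
derivative. Such a function is the integral of its derivative
\cite[Theorem~7.21]{Rudin}. Hence $\theta\in W^{1,\infty}([0,T];L^2)$.

The difference $W=\theta-\otheta$ solves
$\partial_tW+u[\theta]\cdot\nabla W=-u[W]\cdot\nabla\otheta-F$. Multiply by $W$
and integrate. The transport term vanishes, because $W\in H^1$ and $u[\theta]$
is bounded and divergence free. We get
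$\frac12\frac{\mathrm d}{\mathrm dt}\Norm W_2^2\le Q\Norm W_2^2+\Norm F_2\Norm W_2$
for almost every $t$, and Gronwall's inequality applies.
\end{proof}

\begin{lemma}[From approximate to exact solutions]\label{lem:stability}
There is an absolute constant $C_0$ with the following property. Suppose that
$\otheta(0)\in C_c^\infty$, that $\cL[\otheta]\le Q$ and
$\Norm{\otheta}_{H^4}\le K$ on $[0,T]$, and that
$\int_0^T\Norm F_2\dd t\le\delta$. If
\[
\eta:=C_0\,e^{C_0(1+Q)T}K^{3/4}\delta^{1/4}<1,
\]
then \eqref{eq:SQG} has a smooth solution $\theta$ on $[0,T]$ with
$\theta(0)=\otheta(0)$, and $\Norm{\theta-\otheta}_{H^3}\le\eta$ on $[0,T]$.
\end{lemma}

\begin{proof}
Let $\theta$ be the maximal solution. As long as $t\le T$ and
$\Norm{\theta-\otheta}_{H^3}\le1$, we have $\cL[\theta]\le Q+C$. Then
\eqref{eq:Hk} and Lemma~\ref{lem:L2} give
\[
\Norm{\theta-\otheta}_{H^4}\le CKe^{C(1+Q)T},\qquad
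\Norm{\theta-\otheta}_2\le e^{QT}\delta .
\]
Interpolation yields $\Norm{\theta-\otheta}_{H^3}\le\eta<1$ for a suitable
$C_0$. By continuity this bound holds on $[0,T]\cap[0,T_{\max})$. So
$\cL[\theta]$ is bounded there, and $T_{\max}>T$.
\end{proof}

\subsection{Symmetries and exponential decay of the velocity}

\begin{lemma}\label{lem:commute}
Let $h\in C_c^\infty(\R^2)$ and let $Z$ be $r\partial_r$ or $\partial_\varphi$.
Then $Zu_r[h]=u_r[Zh]$ and $Zu_\varphi[h]=u_\varphi[Zh]$ on
$\R^2\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $S=aO$, where $a>0$ and $O$ is a rotation. Then
$u[h\circ S](x)=O^{-1}u[h](Sx)$, while $e_r(Sx)=Oe_r(x)$ and
$e_\varphi(Sx)=Oe_\varphi(x)$. Therefore $u_r[h\circ S]=u_r[h]\circ S$ and
$u_\varphi[h\circ S]=u_\varphi[h]\circ S$. Differentiate at $S=I$ with respect to
$a$ and to the angle of $O$.
\end{proof}

\begin{lemma}\label{lem:decay}
Let $h\in C_c^\infty(\{|y|>3\})$ be invariant under rotation by $2\pi/N$. Then
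\[
|\partial_\varphi\Lambda^{-1}h(x)|\le C\,2^{-N}\Norm h_1\qquad\text{for }|x|\le1.
\]
\end{lemma}

\begin{proof}
Regard $x$ and $y$ as complex numbers. We have
$(1-\zeta)^{-1/2}=\sum_{m\ge0}c_m\zeta^m$ with $0<c_m\le1$. Inserting
$|x-y|^{-1}=|y|^{-1}(1-x/y)^{-1/2}(1-\bar x/\bar y)^{-1/2}$ into
\eqref{eq:kernel} gives
\[
\Lambda^{-1}h(x)=\frac1{2\pi}\sum_{m,n\ge0}c_mc_nh_{mn}\,x^m\bar x^n,\qquad
h_{mn}:=\int\frac{h(y)}{y^m\bar y^n|y|}\dd y,
\]
where $|h_{mn}|\le3^{-m-n}\Norm h_1$. Rotating $y$ by $2\pi/N$ shows that
$h_{mn}=0$ unless $N$ divides $m-n$. Since
$\partial_\varphi(x^m\bar x^n)=i(m-n)x^m\bar x^n$, only terms with
$m+n\ge|m-n|\ge N$ survive differentiation. Their sum is at most
$\Norm h_1\sum_{k\ge N}k(k+1)3^{-k}\le C2^{-N}\Norm h_1$.
\end{proof}

\section{The approximate solution}\label{sec:approx}

\subsection{Profiles and parameters}

Fix a radial function $f\in C_c^\infty(B(0,1))$ with $f\ge0$ and $f\not\equiv0$.
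Then $\psi=\Lambda^{-1}f$ is radial, so
\[
u[f]\cdot\nabla=\Omega(r)\partial_\varphi,\qquad\Omega(r):=\psi'(r)/r,
\]
and $f$ is a steady solution. By \eqref{eq:kernel}, $\Omega$ is negative for
$r>1$ and tends to $0$ at infinity. It is therefore not constant on
$(4,\infty)$, and we can fix $4<r_0<r_1$ with $\Omega'\ne0$ on $[r_0,r_1]$. Fix a
real function $g\in C_c^\infty((r_0,r_1))$, $g\not\equiv0$, and set
\[
\cA:=\{x\in\R^2:r_0-1<|x|<r_1+1\}\subset\{|x|>3\}.
\]

Let $0<\mu<\frac{s-1}2$. For a large integer $N$, put $L:=N^\mu$. Fix
$p\in(2,\infty)$ so large that
\begin{equation}\label{eq:omega}
\omega_N:=N^{-s}L(NL)^{1+2/p}=N^{1-s+2\mu+2(1+\mu)/p}\longrightarrow0
\qquad\text{as }N\to\infty.
\end{equation}
Constants may now depend on $s,f,g,\mu$ and $p$. Let $w$ be the solution, given
by Lemma~\ref{lem:local}, of
\begin{equation}\label{eq:w}
\partial_tw+(u[f]+u[w])\cdot\nabla w=0,\qquad w(0)=N^{-s}g(r)\cos(N\varphi).
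\end{equation}
By uniqueness, $w(t)$ is invariant under rotation by $2\pi/N$. Our approximate
solution is $f+w$.

\subsection{The vector field estimate}

The following proposition is the core of the proof.

\begin{proposition}\label{prop:w}
For $N$ large, $w$ exists on $[0,L]$. On this interval $\supp w(t)\subset\cA$,
$\cL[w(t)]\le C$, and
\begin{equation}\label{eq:upper}
\Norm{w(t)}_{H^q}\le CN^{-s}(NL)^q,\qquad0\le q\le2.
\end{equation}
\end{proposition}

\begin{proof}
The vector fields $X=(NL)^{-1}r\partial_r$ and $Y=N^{-1}\partial_\varphi$ commute
with each other. Write $Z^\nu=X^{\nu_1}Y^{\nu_2}$ and
\[
E(t):=\sum_{|\nu|\le2}\Norm{Z^\nu w(t)}_p,\qquad\text{so that}\quad E(0)\le CN^{-s}.
\]
We make the bootstrap assumptions
\begin{equation}\label{eq:bootstrap}
\supp w(t)\subset\cA,\qquad(NL)^{1+2/p}E(t)\le L^{-1}.
\end{equation}
For $N$ large they hold near $t=0$, by \eqref{eq:omega}. Consider any interval
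$[0,t_*]\subset[0,L]\cap[0,T_{\max})$ on which they hold.

\medskip
\noindent\emph{Step 1. Bounds for the coefficients.}
On $\cA$, the Cartesian derivatives are combinations of $r\partial_r$ and
$\partial_\varphi$ with fixed smooth coefficients. Hence, for every smooth $h$,
\begin{equation}\label{eq:cartesian}
\Norm h_{W^{k,p}(\cA)}\le C(NL)^k\sum_{|\nu|\le k}\Norm{Z^\nu h}_{L^p(\cA)},
\qquad k=0,1,2.
\end{equation}
Set $v_1=u_r[w]/r$ and $v_2=u_\varphi[w]/r$, and let $v$ be any of $w,v_1,v_2$.
Lemma~\ref{lem:commute} and the $L^p$ boundedness of $u[\,\cdot\,]$ give the first
of the inequalities
\begin{equation}\label{eq:coefficients}
\sum_{|\nu|\le2}\Norm{Z^\nu v}_{L^p(\cA)}\le CE,\qquad
\sum_{|\nu|\le1}\Norm{Z^\nu v}_{L^\infty(\cA)}\le C(NL)^{2/p}E.
\end{equation}
The second follows from the first, by \eqref{eq:GN} and \eqref{eq:cartesian}
applied to $h=Z^\nu v$.

\medskip
\noindent\emph{Step 2. The energy estimate.}
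The transport operator in \eqref{eq:w} is
\[
\cD:=\partial_t+(u[f]+u[w])\cdot\nabla=\partial_t+N\Omega\,Y+NLv_1X+Nv_2Y .
\]
Applying $Z^\nu$ to $\cD w=0$, with $|\nu|\le2$, we obtain
\begin{equation}\label{eq:commuted}
\cD Z^\nu w=-\sum_{0\ne\beta\le\nu}\binom\nu\beta
\Bigl(N(Z^\beta\Omega)\,Z^{\nu-\beta}Yw
+NL(Z^\beta v_1)\,Z^{\nu-\beta}Xw
+N(Z^\beta v_2)\,Z^{\nu-\beta}Yw\Bigr).
\end{equation}
All terms are supported in $\cA$, and at most two vector fields fall on $w$.
Since $\Omega$ is radial and $\beta\ne0$, we have $|Z^\beta\Omega|\le C/(NL)$ on
$\cA$. The terms containing $\Omega$ are thus bounded in $L^p$ by $CE/L$. In
every other product, one factor carries exactly one vector field and the other
carries at most two. We put the former in $L^\infty$ and the latter in $L^p$. By
\eqref{eq:coefficients} and \eqref{eq:bootstrap},
\[
\Norm{\cD Z^\nu w}_p\le CL^{-1}E+C(NL)^{1+2/p}E^2\le CL^{-1}E.
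\]
The flow of $\cD$ preserves measure, so $E(t)\le E(0)+CL^{-1}\int_0^tE\dd t'$.
Since $t\le L$, Gronwall's inequality gives
\begin{equation}\label{eq:E}
E(t)\le CN^{-s}.
\end{equation}

\medskip
\noindent\emph{Step 3. Closing the bootstrap.}
For $N$ large, \eqref{eq:E} gives
$(NL)^{1+2/p}E\le C\omega_NL^{-1}\le\frac12L^{-1}$. The field $u[f]$ has no
radial component. By \eqref{eq:coefficients} and \eqref{eq:bootstrap}, a particle
in the support of $w$ therefore changes its radius by at most
\[
L\sup_{[0,t_*]}\Norm{u_r[w]}_{L^\infty(\cA)}\le\frac C{NL}\le\frac12 .
\]
Both assumptions in \eqref{eq:bootstrap} are strictly improved. By continuity
they hold on $[0,L]\cap[0,T_{\max})$, and so does \eqref{eq:E}. On this interval,
\eqref{eq:GN} on $\R^2$ and \eqref{eq:cartesian} give
\[
\cL[w]\le C\Norm w_{W^{1,p}}^{1-2/p}\Norm w_{W^{2,p}}^{2/p}
\le C(NL)^{1+2/p}E\le C.
\]
Hence $T_{\max}>L$ by Lemma~\ref{lem:local}. Finally, $\cA$ is bounded and $p>2$,
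so \eqref{eq:cartesian} and \eqref{eq:E} prove \eqref{eq:upper} for $q=0$ and
$q=2$. The remaining cases follow by interpolation.
\end{proof}

\subsection{Sobolev growth}

\begin{lemma}\label{lem:lower}
For $N$ large, $0<t\le L$ and $1\le q\le2$, we have
$\Norm{w(t)}_{\dot H^q}\ge cN^{-s}(Nt)^q$.
\end{lemma}

\begin{proof}
The function $\phi=g(r)\cos(N\varphi-Nt\Omega(r))$ solves
$\partial_t\phi+u[f]\cdot\nabla\phi=0$, and $\Norm{\nabla\phi}_\infty\le CNL$ on
$[0,L]$. Let $I(t)=\int w\phi\dd x$. Then $I(0)=\pi N^{-s}\int g^2r\dd r$, and by
\eqref{eq:w},
\[
|I'(t)|=\Bigl|\int w\,u[w]\cdot\nabla\phi\dd x\Bigr|
\le\Norm w_2^2\Norm{\nabla\phi}_\infty\le CN^{1-2s}L .
\]
Thus $|I(t)-I(0)|\le C\omega_NN^{-s}$, and $I(t)\ge cN^{-s}$ for $N$ large. On the
other hand, $\Omega'\ne0$ on $\supp g$. An integration by parts in $r$ and the
Poincar\'e inequality on $\cA$ give
\[
I(t)=\frac1{Nt}\iint\partial_r\Bigl(\frac{rgw}{\Omega'}\Bigr)
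\sin(N\varphi-Nt\Omega)\dd r\dd\varphi\le\frac C{Nt}\Norm{\nabla w}_2 .
\]
So $\Norm{\nabla w}_2\ge cN^{-s}Nt$. The lemma now follows from
$\Norm{\nabla w}_2^q\le\Norm w_2^{q-1}\Norm w_{\dot H^q}$ and
$\Norm w_2\le CN^{-s}$.
\end{proof}

\section{Norm inflation}\label{sec:inflation}

\subsection{The exact solution}

\begin{proposition}\label{prop:exact}
For $N$ large, \eqref{eq:SQG} has a smooth solution $\theta$ on $[0,L]$ with
$\theta(0)=f+w(0)$, and $\Norm{\theta(t)-f-w(t)}_{H^3}\le1$ on $[0,L]$.
\end{proposition}

\begin{proof}
Since $u[f]\cdot\nabla f=0$ and $w$ solves \eqref{eq:w}, the residual of
$\otheta=f+w$ is
\[
F=u[w]\cdot\nabla f=-\frac{f'(r)}r\,\partial_\varphi\Lambda^{-1}w .
\]
The function $f'(r)/r$ is bounded and supported in $B(0,1)$, and
$\supp w\subset\cA$. So Lemma~\ref{lem:decay} gives $\Norm F_2\le C2^{-N}$.
Proposition~\ref{prop:w} gives $\cL[\otheta]\le C$, and together with
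\eqref{eq:Hk} it gives $\Norm{\otheta}_{H^4}\le CN^4e^{CL}$. We can therefore
apply Lemma~\ref{lem:stability} on $[0,L]$ with
\[
\eta\le Ce^{CL}N^3L^{1/4}2^{-N/4},
\]
which tends to zero because $L\le N^{1/2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:inflation}}

We may assume that $\sigma_*<\sigma\le s$. Define
\[
\Gamma(q,\mu):=(q-s)\Bigl(1+\frac\mu{2-s}\Bigr)+q\mu .
\]
This function is affine in $\mu$, and
\[
\Gamma(q,0)=q-s,\qquad
\Gamma\Bigl(q,\frac{s-1}2\Bigr)=\frac{1+2s-s^2}{2(2-s)}\,(q-\sigma_*).
\]
Hence $\Gamma(\sigma_*,\mu)<0$ for all $0<\mu<\frac{s-1}2$. We fix $\mu$ in this
range, so close to $\frac{s-1}2$ that $\Gamma(\sigma,\mu)>0$.

Let $\theta$ be the solution in Proposition~\ref{prop:exact}. Interpolation
between $L^2$ and $H^2$ shows that $\Norm{\theta(0)}_{H^s}\le C_1$, with $C_1$
independent of $N$. Put $\kappa=\eps/C_1$, define $\lambda$ by
$\kappa\lambda^{2-s}T=L$, and set
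\[
\vartheta(x,t):=\kappa\lambda^{1-s}\,\theta(\lambda x,Lt/T).
\]
This is a smooth solution of \eqref{eq:SQG} on $[0,T]$. For $N$ large we have
$\lambda\ge1$, and then for $q\ge0$,
\[
\Norm{\vartheta(t)}_{H^q}\le\kappa\lambda^{q-s}\Norm{\theta(Lt/T)}_{H^q},\qquad
\Norm{\vartheta(t)}_{\dot H^q}=\kappa\lambda^{q-s}\Norm{\theta(Lt/T)}_{\dot H^q}.
\]
In particular $\Norm{\vartheta(0)}_{H^s}\le\eps$. Up to a factor independent of
$N$, the quantity $\lambda^{q-s}N^{-s}(NL)^q$ equals $N^{\Gamma(q,\mu)}$. Also
$\Norm{\theta-w}_{H^2}\le C$ by Proposition~\ref{prop:exact}. Hence
\eqref{eq:upper} and Lemma~\ref{lem:lower} give
\[
\sup_{0\le t\le T}\Norm{\vartheta(t)}_{H^{\sigma_*}}
\le CN^{\Gamma(\sigma_*,\mu)}+C\lambda^{\sigma_*-s},\qquad
\inf_{\tau\le t\le T}\Norm{\vartheta(t)}_{H^\sigma}
\ge cN^{\Gamma(\sigma,\mu)}-C\lambda^{\sigma-s},
\]
where the constants now also depend on $\eps,\tau,T$. As $N\to\infty$ we have
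$\lambda\to\infty$, so the first bound tends to $0$ and the second to $\infty$.
It remains to take $N$ large.\qed

\section{Gluing and loss of regularity}\label{sec:gluing}

\subsection{Distant solutions decouple}

\begin{lemma}\label{lem:decouple}
Let $\Theta$ and $\vartheta$ be smooth solutions on $[0,T]$, and let $\eta>0$.
For all sufficiently large $|z|$, there is a smooth solution on $[0,T]$ of the
form $\Theta+\vartheta(\cdot-z)+R$, where $R(0)=0$ and $\Norm R_{H^3}\le\eta$ on
$[0,T]$.
\end{lemma}

\begin{proof}
Write $\vartheta_z=\vartheta(\cdot-z)$ and $\otheta=\Theta+\vartheta_z$. Both
$\cL[\otheta]$ and $\Norm{\otheta}_{H^4}$ are bounded independently of $z$. The
residual is $F=u[\Theta]\cdot\nabla\vartheta_z+u[\vartheta_z]\cdot\nabla\Theta$.
The functions $\Theta$ and $\vartheta$ are supported in a fixed ball, and
\eqref{eq:kernel} gives
$|u[h](x)|\le\Norm h_1\operatorname{dist}(x,\supp h)^{-2}$. Hence
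$\Norm F_2=O(|z|^{-2})$ uniformly on $[0,T]$, and Lemma~\ref{lem:stability}
applies.
\end{proof}

\subsection{Construction and convergence}

Let $T$ and $\eps$ be as in Theorem~\ref{thm:main}. For $j\ge1$ put
\[
\sigma_j=\sigma_*+\frac{s-\sigma_*}j,\qquad\tau_j=\frac T{j+1}.
\]
We construct smooth solutions $\Theta_j$ on $[0,T]$ and numbers $\eps_{j+1}>0$
by induction, starting from $\Theta_0=0$ and $\eps_1=\frac12\min\{1,\eps\}$.

Suppose that $\Theta_{j-1}$ and $\eps_j$ are given. Let $\vartheta_j$ be the
solution provided by Theorem~\ref{thm:inflation} with $(\tau,\eps,M,\sigma)$
equal to
\[
\Bigl(\tau_j,\ \frac{\eps_j}2,\
j+2+\sup_{0\le t\le T}\Norm{\Theta_{j-1}(t)}_{H^2},\ \sigma_j\Bigr).
\]
Choose $|z_j|$ so large that $\vartheta_j(\cdot-z_j,t)$ vanishes on $B(0,j)$ for
all $t\in[0,T]$, and that Lemma~\ref{lem:decouple} yields a smooth solution
\begin{equation}\label{eq:increment}
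\Theta_j=\Theta_{j-1}+\vartheta_j(\cdot-z_j)+R_j,\qquad
R_j(0)=0,\qquad\sup_{0\le t\le T}\Norm{R_j(t)}_{H^3}\le\frac{\eps_j}2 .
\end{equation}
Only now do we choose the size of the next block:
\[
M_j:=1+\sup_{0\le t\le T}\bigl(\Norm{\Theta_j(t)}_{H^4}
+\Norm{\nabla\Theta_j(t)}_\infty\bigr),\qquad
\eps_{j+1}:=\frac{\eps_j}{2M_je^{M_jT}} .
\]
This completes the induction. Note that $\eps_{j+1}\le\eps_j/2$ and
$\eps_j\le2^{-j}\min\{1,\eps\}$.

By \eqref{eq:increment} and the choice of $\vartheta_j$,
\begin{gather}
\Norm{\Theta_j(0)-\Theta_{j-1}(0)}_{H^s}\le\eps_j,\qquad
\sup_{0\le t\le T}\Norm{\Theta_j(t)-\Theta_{j-1}(t)}_{H^{\sigma_*}}\le\eps_j,
\label{eq:cauchy}\\
\Norm{\Theta_j(t)}_{H^{\sigma_j}}\ge j+1\qquad\text{for }\tau_j\le t\le T.
\label{eq:large}
\end{gather}
By \eqref{eq:cauchy}, $\Theta_j$ converges in $C([0,T];H^{\sigma_*})$ to a
function $\theta$. Its initial value $\theta_0$ satisfies
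$\Norm{\theta_0}_{H^s}\le\sum_j\eps_j\le\eps$, and
\begin{equation}\label{eq:tail}
\sup_{0\le t\le T}\Norm{\theta(t)-\Theta_j(t)}_2\le\sum_{i>j}\eps_i
\le2\eps_{j+1}\le\frac{2^{-j}}{M_je^{M_jT}} .
\end{equation}

Since $\sigma_*>1$, we have $\Theta_j\to\theta$ and $u[\Theta_j]\to u[\theta]$
uniformly on $\R^2\times[0,T]$. On $B(0,n)$ and for $j\ge n$, the increment
$\Theta_j-\Theta_{j-1}$ equals $R_j$, and $\Norm{\nabla R_j}_\infty\le C\eps_j$.
So $\nabla\Theta_j$ converges locally uniformly, and hence so does
$\partial_t\Theta_j=-u[\Theta_j]\cdot\nabla\Theta_j$. Therefore $\theta$ is $C^1$
on $\R^2\times[0,T]$ and satisfies \eqref{eq:SQG} at every point. It is a
classical solution.

\subsection{Loss of regularity and uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Two properties of the solution $\theta$ remain to be checked. Both follow from
\eqref{eq:tail}.

\medskip
\noindent\emph{Step 1. Loss of regularity.}
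Suppose that $\theta(t)\in H^\sigma$ for some $t\in(0,T]$ and $\sigma>\sigma_*$.
Let $j$ be so large that $\tau_j\le t$ and $\sigma_j\le\sigma$, and write
$h=\Theta_j(t)$. Since $2\sigma_j\le4$,
\[
\Norm h_{H^{\sigma_j}}^2
=\langle\theta(t),h\rangle_{H^{\sigma_j}}+\langle h-\theta(t),h\rangle_{H^{\sigma_j}}
\le\Norm{\theta(t)}_{H^\sigma}\Norm h_{H^{\sigma_j}}
+\Norm{h-\theta(t)}_2\Norm h_{H^4}.
\]
The last term is at most $1$ by \eqref{eq:tail}. Dividing by
$\Norm h_{H^{\sigma_j}}$ and using \eqref{eq:large}, we find
$\Norm{\theta(t)}_{H^\sigma}\ge j$. This is false for large $j$.

\medskip
\noindent\emph{Step 2. Uniqueness.}
Let $\widetilde\theta$ be any classical solution on $[0,T]$ with datum
$\theta_0$. Apply Lemma~\ref{lem:L2} with $\otheta=\Theta_j$, $F=0$ and $Q=M_j$.
By \eqref{eq:tail} at time $0$,
\[
\Norm{\widetilde\theta(t)-\Theta_j(t)}_2\le
e^{M_jT}\Norm{\theta_0-\Theta_j(0)}_2\le2^{-j},\qquad0\le t\le T.
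\]
Letting $j\to\infty$ gives $\widetilde\theta(t)=\theta(t)$ in $L^2$. Both
functions are continuous, so they agree everywhere.
\end{proof}

\end{document}
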